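\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate,1]{label=\textit{\alph*)}}
\numberwithin{equation}{section}\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\cA}{\mathcal A}\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}\newcommand{\cZ}{\mathcal Z}
\newcommand{\fL}{\mathfrak L}\newcommand{\fa}{\mathfrak a}
\newcommand{\fk}{\mathfrak k}\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}\newcommand{\fh}{\mathfrak h}
\newcommand{\CC}{\mathbb C}\newcommand{\RR}{\mathbb R}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Va}{\overline{\mathfrak a}_{\mathcal P}}
\newcommand{\e}{\mathbf e}
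\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ad}{Ad}

\title[Multiplicity free quasi-Hamiltonian manifolds]{A short proof of the classification of multiplicity free quasi-Hamiltonian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Knop has shown that the convex multiplicity free (twisted) quasi-Hamiltonian manifolds of a simply connected compact Lie group are classified by spherical pairs. We give a short proof which does without the root system and the Weyl group of such a manifold. Local automorphisms are linearized by rescaling, and the obstructions to gluing are removed by two short exact sequences.
\end{abstract}

\maketitle

\section{Introduction}

Quasi-Hamiltonian manifolds, introduced by Alekseev--Malkin--Meinrenken \cite{AMM}, are finite dimensional counterparts of Hamiltonian loop group spaces. Their moment map has values in a compact group $K$, which acts on itself by conjugation, possibly twisted by an automorphism. The smallest of them are the \emph{multiplicity free} ones, whose symplectic reductions are points. For simply connected $K$, such a manifold $M$ has two invariants: a subset $\cP_M$ of an alcove, which records the image of the moment map, and a lattice $\Lambda_M$, which records the principal isotropy group. Knop \cite{Kno16,Kno24} proved that a convex $M$ is determined by these invariants, and he characterized the pairs which occur. The purpose of this paper is to give a simpler proof of his result, Theorem~\ref{main} below.

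Locally over $\cP_M$, the manifold is modeled on a smooth affine spherical variety, which is unique by a theorem of Losev \cite{Los}. The real task is to glue. For this one has to show that the sheaf $\fL$ of automorphisms has no higher cohomology. Knop does so in three steps. First, he describes $\fL$ by a finite root system at each point. This rests on \cite[Thm.~9.2]{Kno11}, to which most of that paper is devoted. Secondly, he assembles these root systems into an affine one, using Euclidean reflection groups and an analysis of root lengths. Thirdly, he changes the lattice, splits the root system into irreducible factors, and studies certain component groups prime by prime with the labels of affine Dynkin diagrams.

We keep the local models and the passage from cohomology to classification. The three steps are replaced by two observations.

The first is that a rescaling deforms any automorphism of a local model into an algebraic one. So every local automorphism is the product of a Hamiltonian flow and a constant element of a torus. The constants which occur are cut out by a linearly independent set of weights $\Sigma(x)$, $x\in\cP_M$.

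The second is that one should work with generating functions instead of automorphisms. Modulo smooth invariants, a generating function at $x$ amounts to one integer for each $\sigma\in\Sigma(x)$, and the points $x$ with $\sigma\in\Sigma(x)$ form a convex set. The vanishing theorem follows at once. It never matters how the weights at distant points are related.

Besides standard slice theorems and the description of twisted conjugacy classes, we quote two things. One is the local theory of multiplicity free Hamiltonian manifolds (Theorem~\ref{ham}), including Losev's theorem, on which Knop's proof rests as well. The other is a purely algebraic fact, the freeness of the root monoid (Theorem~\ref{free}), due to Avdeev and Cupit-Foutou \cite{ACF} and sharpening \cite{Kno96}. We use no result of \cite{Kno16,Kno24} and none of the global results of \cite{Kno11}.

Several ideas are borrowed. The sheaf theoretic strategy is Knop's. Constant sheaves on faces appear in his computation in an auxiliary role, and Lemma~\ref{faces} is a variant of a connectedness argument of his. For tori, our first exact sequence goes back to Lerman--Tolman \cite{LT}. The rescaling is Alexander's trick, with the weights which Meinrenken \cite{Mei21} uses for isotropic embeddings. The localization in Lemma~\ref{loc} is the one used in \cite{Los}, and the maximum argument in Lemma~\ref{symbol} is in the spirit of \cite{Bri,Sja}.

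In section~\ref{class} the classification is reduced to the vanishing theorem, which is proved in sections \ref{root}--\ref{coh}. A reader who prefers to quote \cite[Thm.~9.2]{Kno11}, as Knop does, needs neither Theorem~\ref{free} nor the arguments of sections \ref{root} and~\ref{auto}; see the remark after Proposition~\ref{key}.

\section{Quasi-Hamiltonian manifolds and twisted conjugacy classes}

Let $K$ be a simply connected compact Lie group with an automorphism $\tau$, and fix a $K$- and $\tau$-invariant scalar product on $\fk$. We regard $K\tau$ as a component of $K\rtimes\ZZ\tau$, so that twisted conjugation becomes ordinary conjugation. On $K\tau$ we have the forms $\theta=g^{-1}dg$, $\overline\theta=dg\,g^{-1}$, $\Theta=\frac12(\theta+\overline\theta)$ and $\chi=\frac1{12}\la\theta,[\theta,\theta]\ra$. Contraction with the vector field generated by $\xi\in\fk$ gives
\begin{equation}\label{cartan}
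\iota(\xi)\chi=d\la\xi,\Theta\ra .
\end{equation}

\begin{definition}\label{qham}
A \emph{quasi-Hamiltonian $K\tau$-manifold} is a $K$-manifold $M$ with an invariant $2$-form $\omega$ and a smooth equivariant map $m:M\to K\tau$ such that
\begin{enumerate}
\item $d\omega=-m^*\chi$,
\item $\omega(\xi p,\eta)=\la\xi,m^*\Theta(\eta)\ra$ for all $\xi\in\fk$ and $\eta\in T_pM$,
\item $\ker\omega_p=\{\xi p\mid \Ad(m(p))\xi=-\xi\}$ for all $p\in M$.
\end{enumerate}
Isomorphisms are equivariant diffeomorphisms which preserve $\omega$ and $m$.
\end{definition}

For a convex set $\cP$ we denote by $\cP^0$ its relative interior, by $\Va$ the vector space parallel to its affine span, and by $C_x\cP=\RR_{\ge0}(\cP-x)$ its tangent cone at $x\in\cP$.

We recall the classical description of $K\tau/K$; see \cite{MW} or \cite[\S2, \S3.4]{Mei17}. There are a torus $S\subseteq K^\tau$ with Lie algebra $\fa$ and a polytope $\cA\subseteq\fa$, the \emph{alcove}, such that $x\mapsto\exp(x)\tau$ induces a homeomorphism $\cA\to K\tau/K$. The centralizer $K(x)\subseteq K$ of $\exp(x)\tau$ is connected, with maximal torus $S$ and Weyl chamber $C_x\cA$. We identify characters of $S$ with vectors in $\fa$ by $\lambda(\exp\xi)=e^{2\pi i\la\lambda,\xi\ra}$.

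Thus $m$ induces a map $m_+:M\to\cA$. Its image is the \emph{momentum image} $\cP_M$. By ``$M$ over $U$'' we mean $m_+^{-1}(U)$.

\begin{definition}
$M\neq\varnothing$ is \emph{convex and multiplicity free} if $\cP_M$ is convex and $m_+$ induces a homeomorphism $M/K\to\cP_M$.
\end{definition}

This includes all compact connected $M$ with discrete reductions, by the convexity theorem (\cite[Thm.~7.2]{AMM}, \cite[Thm.~4.4]{Mei17}). We use the same terms for a Hamiltonian manifold $N$ of a connected compact group $L$. Its moment map $\mu:N\to\fl$ satisfies $\iota(\xi)\omega=d\la\mu,\xi\ra$, and $\mu_+$ has values in a Weyl chamber.

\section{The local structure}

The following form of the cross-section theorem is known, see \cite{AMM,Mei17,Kno16}. We give a direct proof.

\begin{proposition}\label{cross}
Let $x\in\cA$ and $L=K(x)$. Let $D\subseteq\fl$ be a small open ball around $0$ and $U=\cA\cap(x+D)$. Then $N\mapsto K\times^LN$ is an equivalence between Hamiltonian $L$-manifolds with $\mu(N)\subseteq D$ and quasi-Hamiltonian $K\tau$-manifolds with $\cP_M\subseteq U$. On $N$ one has $m=\exp(\mu)\exp(x)\tau$ and $m_+=x+\mu_+$.
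\end{proposition}

\begin{proof}
Put $u=\exp(x)\tau$ and $\fp=\fl^\perp$. Since $\fl=\ker(\Ad u-1)$, the conjugacy class of $u$ has tangent space $\fp u$ at $u$. So for small $D$, the map $[k,\xi]\mapsto k\exp(\xi)uk^{-1}$ is an open embedding $K\times^LD\to K\tau$. We may assume $U-x=D\cap C_x\cA$, so that its image is the preimage of $U$. We may also assume that for $g\in\exp(D)u$ the map $\Ad g$ has no eigenvalue $-1$ on $\fl$ and no eigenvalue $1$ on $\fp$. The $K$-manifolds with an equivariant map $m$ to this image are the $M=K\times^LN$, with $\mu:N\to D$ equivariant and $m|_N=\exp(\mu)u$. It remains to match the $2$-forms.

For $p\in N$ and $g=m(p)$ we have $T_pM=\fp p\oplus T_pN$. The form $m^*\Theta$ maps $T_pN$ to $\fl$, and it maps $\eta p$ to $\frac12(\Ad g^{-1}-\Ad g)\eta$. Hence an invariant form $\omega$ satisfies \ref{qham}\,\textit{b)} if and only if its restriction $\omega_N$ satisfies it for $\xi\in\fl$, the two summands are $\omega$-orthogonal, and
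\begin{equation}\label{orbit}
\omega(\xi p,\eta p)=\tfrac12\la\xi,(\Ad g^{-1}-\Ad g)\eta\ra\quad\text{for }\xi,\eta\in\fp.
\end{equation}
The right hand side is skew. So $\omega\mapsto\omega_N$ is a bijection between the invariant forms with property \textit{b)} on $M$ and on $N$.

For such a form, \eqref{cartan} and Cartan's formula give $\iota(\xi)(d\omega+m^*\chi)=0$ for all $\xi\in\fk$. Hence \textit{a)} holds on $M$ if and only if it holds on $N$. The form \eqref{orbit} on $\fp$ has kernel $\ker(\Ad g+1)$, so \textit{c)} holds if and only if $\omega_N$ is non-degenerate. Altogether, $M$ is quasi-Hamiltonian if and only if $(N,\omega_N,\exp\mu)$ is an untwisted quasi-Hamiltonian $L$-manifold. By \cite[\S3.3]{AMM}, this is the case if and only if $(N,\omega_N-\mu^*\varpi,\mu)$ is Hamiltonian, where $\varpi$ is a fixed invariant $2$-form on $\fl$.
\end{proof}

Now let $L$ be a connected compact group with maximal torus $S$ and a fixed Weyl chamber, and let $G=L_\CC$. A normal irreducible affine $G$-variety $X$ is \emph{spherical} if
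\[
\CC[X]=\bigoplus_{\lambda\in\Lambda_X^+}\CC[X]_\lambda
\]
with $\CC[X]_\lambda$ simple of highest weight $\lambda$. The set $\Lambda_X^+$ is a finitely generated monoid, the \emph{weight monoid}. We write $f_\lambda\in\CC[X]_\lambda$ for a highest weight vector.

A unitary $L$-module $W$, with Hermitian product linear in the first argument, is Hamiltonian with $\omega=-\frac1\pi\operatorname{Im}(\cdot,\cdot)$ and $\la\mu(w),\xi\ra=\frac i{2\pi}(\xi w,w)$. Its smooth closed $G$-subvarieties inherit this structure.

The following facts are collected in \cite[\S2]{Kno11}. Part \textit{b)} is due to Brion \cite{Bri} and Sjamaar \cite{Sja}. Part \textit{c)} combines the symplectic slice theorem with Losev's theorem \cite[Thm.~1.3]{Los}.

\begin{theorem}\label{ham}
Let $N$ be a convex multiplicity free Hamiltonian $L$-manifold with momentum image $\cP$.
\begin{enumerate}
\item $N^0=\mu^{-1}(\cP^0)$ is a symplectic submanifold, and $LN^0$ is dense in $N$. The torus $S$ acts on $N^0$ through a quotient $A$, and $\mu:N^0\to\cP^0$ is a principal $A$-bundle. The character group $\Lambda_N$ of $A$ is a lattice in $\Va$.
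\item A smooth affine spherical $G$-variety $X$, embedded as a closed subvariety of a unitary module, is convex and multiplicity free. Moreover $\cP_X=\RR_{\ge0}\Lambda_X^+$, $\Lambda_X=\ZZ\Lambda_X^+$ and $\Lambda_X^+=\cP_X\cap\Lambda_X$.
\item A smooth affine spherical $G$-variety is determined by its weight monoid. If $0\in\cP$, then $C_0\cP\cap\Lambda_N$ is the weight monoid of such a variety $X$, and for any embedding as in b), $N$ and $X$ are isomorphic over a neighborhood of $0$.
\end{enumerate}
\end{theorem}

Let $M$ be a convex multiplicity free quasi-Hamiltonian manifold and $M^0=m^{-1}(\exp(\cP_M^0)\tau)$. By Proposition~\ref{cross} and the connectedness of $\cP_M^0$, part \textit{a)} carries over: $KM^0$ is dense, and $M^0\to\cP_M^0$ is a principal bundle for a quotient $A$ of $S$. The character group of $A$ is the lattice $\Lambda_M$.

\section{The classification}\label{class}

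\begin{definition}
Let $\cP\subseteq\cA$ be non-empty, convex and locally closed, and let $\Lambda\subseteq\Va$ be a lattice. The pair $(\cP,\Lambda)$ is \emph{spherical} if for every $x\in\cP$
\begin{enumerate}
\item $\cP$ coincides with $x+C_x\cP$ near $x$, and
\item $C_x\cP\cap\Lambda$ is the weight monoid of a smooth affine spherical $K(x)_\CC$-variety $X(x)$.
\end{enumerate}
\end{definition}

\begin{theorem}[Knop]\label{main}
Let $K$ be a simply connected compact Lie group with automorphism $\tau$. Then $M\mapsto(\cP_M,\Lambda_M)$ is a bijection from the isomorphism classes of convex multiplicity free quasi-Hamiltonian $K\tau$-manifolds onto the spherical pairs. The manifold $M$ is compact if and only if $\cP_M$ is closed in $\cA$.
\end{theorem}

Let $(\cP,\Lambda)$ be spherical and let $U\subseteq\cP$ be non-empty, convex and open in $\cP$. Then $(U,\Lambda)$ is spherical as well. A \emph{model over $U$} is a convex multiplicity free manifold with invariants $(U,\Lambda)$.

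\begin{lemma}\label{local}
The pair $(\cP_M,\Lambda_M)$ is always spherical. If $(\cP,\Lambda)$ is spherical, then every $x\in\cP$ has a neighborhood over which there is a model, and any two such models are isomorphic over a smaller neighborhood.
\end{lemma}

\begin{proof}
The set $\cP_M\cong M/K$ is locally compact, hence locally closed. So the first and the last assertion follow from Proposition~\ref{cross} and Theorem~\ref{ham}\,\textit{b)},\,\textit{c)}.

For existence, observe that $C_x\cP$ is a closed convex cone of full dimension in $\Va$. Its lattice points therefore generate $\Lambda$ and span a dense subcone. This subcone is finitely generated, hence equal to $C_x\cP$. Thus $X(x)$ has the invariants $(C_x\cP,\Lambda)$. Now apply Proposition~\ref{cross} to $\mu^{-1}(D)\subseteq X(x)$.
\end{proof}

Put $A=\Va/\Lambda^\vee$, where $\Lambda^\vee$ is the dual lattice, and let $\e:\Va\to A$ be the projection. An automorphism $\varphi$ of a model $M$ over $U$ is a gauge transformation of the bundle $M^0\to U^0$. So there is a smooth map $s_\varphi:U^0\to A$, the \emph{symbol} of $\varphi$, with
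\[
\varphi(p)=s_\varphi(m_+(p))\cdot p\quad\text{for }p\in M^0.
\]
Since $KM^0$ is dense, $\varphi\mapsto s_\varphi$ is an injective homomorphism. Isomorphisms between models preserve symbols. By Lemma~\ref{local}, the symbols of local automorphisms therefore form a sheaf of abelian groups $\fL$ on $\cP$ which depends only on $(\cP,\Lambda)$. It is the sheaf of automorphisms of every model.

\begin{theorem}\label{vanish}
For every spherical pair, $H^i(\cP,\fL)=0$ for all $i\ge1$.
\end{theorem}

This will be proved in section~\ref{coh}. We first deduce the classification from it.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $M$ and $M'$ be models over $\cP$. By Lemma~\ref{local}, the local isomorphisms from $M$ to $M'$ form an $\fL$-torsor. It has a global section since $H^1(\cP,\fL)=0$. This proves injectivity.

For surjectivity, cover $\cP$ by countably many convex open sets $U_i$ which carry models $M_i$. Each non-empty $U_i\cap U_j$ is convex, so by injectivity there is an isomorphism $g_{ij}$ from $M_j$ to $M_i$ over it. The symbols of $g_{ij}g_{jk}g_{ik}^{-1}$ form a \v Cech $2$-cocycle. By Theorem~\ref{vanish}, $\fL$ is acyclic on $\cP$ and on all finite intersections of the $U_i$. Hence the cocycle is a coboundary, by Leray's theorem. After correcting the $g_{ij}$ by automorphisms we have $g_{ij}g_{jk}=g_{ik}$, and the $M_i$ glue to a model over $\cP$. It is Hausdorff because $\cP$ and the $M_i$ are.

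The last assertion holds because $M/K\cong\cP_M$, and $K$ and $\cA$ are compact.
\end{proof}

\section{The root monoid}\label{root}

In this section, $X$ is a smooth affine spherical $G$-variety, $C=\RR_{\ge0}\Lambda_X^+$ and $\Lambda=\ZZ\Lambda_X^+$. A \emph{tail} of $X$ is a weight $\lambda+\lambda'-\nu$ such that $\CC[X]_\nu$ is contained in the span $\CC[X]_\lambda\CC[X]_{\lambda'}$. Tails are sums of positive roots of $G$, so they are non-negative on the Weyl chamber. The monoid which they generate is the \emph{root monoid}.

\begin{theorem}[{\cite[\S4]{ACF}}]\label{free}
The root monoid of an affine spherical variety $X$ is generated by a linearly independent set $\Sigma_X$.
\end{theorem}

The set $\Sigma_X$ is clearly unique. It controls the $G$-automorphisms of $X$. Indeed, such an automorphism acts on each $\CC[X]_\lambda$ by a scalar $c(\lambda)$. Conversely, a family of scalars defines an algebra automorphism if and only if $c$ extends to a character of $\Lambda$ which is trivial on all tails, that is, on $\Sigma_X$.

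\begin{lemma}\label{loc}
Let $y\in C$ and let $G_y$ be its centralizer. Then there is a smooth affine spherical $G_y$-variety $Z$ with $\Lambda_Z^+=C_yC\cap\Lambda$ and $\Sigma_Z=\Sigma_X\cap y^\perp$.
\end{lemma}

\begin{proof}
Positive roots are non-negative on $C$. So the assertion depends only on the smallest face of $C$ containing $y$, and we may assume $y\in\Lambda_X^+$. Put $f=f_y$. The stabilizer of the line $\CC f$ is a parabolic subgroup $Q=G_yQ_u$. The local structure theorem \cite[Thm.~2.3]{Kno94} provides a closed $G_y$-subvariety $Z$ of $X_f=\{f\ne0\}$ such that $Q_u\times Z\to X_f$ is an isomorphism. Hence $Z$ is smooth, irreducible and affine, and $\CC[Z]=\CC[X]^{Q_u}[f^{-1}]$.

The space $R_\lambda=\CC[X]_\lambda^{Q_u}$ is a simple $G_y$-module of highest weight $\lambda$, and $fR_\lambda=R_{\lambda+y}$. So $Z$ is spherical, the simple summands of $\CC[Z]$ are the $f^{-k}R_\lambda$, and
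\[
\Lambda_Z^+=\Lambda_X^++\ZZ y=(C+\RR y)\cap\Lambda=C_yC\cap\Lambda.
\]

Grade $\CC[X]$ by giving a vector of weight $\kappa$ the degree $\la\kappa,y\ra$. Then $R_\lambda$ is the part of top degree $\la\lambda,y\ra$ of $\CC[X]_\lambda$. Taking the parts of degree $\la\lambda+\lambda',y\ra$ in $\CC[X]_\lambda\CC[X]_{\lambda'}=\bigoplus_\nu\CC[X]_\nu$ shows that $R_\lambda R_{\lambda'}$ is the sum of the $R_\nu$ with $\nu$ occurring on the right and $\la\lambda+\lambda'-\nu,y\ra=0$. Thus the tails of $Z$ are the tails of $X$ which are orthogonal to $y$. Since all tails are non-negative on $y$, the root monoid of $Z$ is the intersection of that of $X$ with $y^\perp$. It is therefore generated by $\Sigma_X\cap y^\perp$.
\end{proof}

\section{The automorphisms of a local model}\label{auto}

We keep the notation and put $\Sigma=\Sigma_X$. Choose generators $\lambda_1,\dots,\lambda_n$ of $\Lambda_X^+$. The modules $\CC[X]_{\lambda_j}$ generate $\CC[X]$, so $X$ is a closed subvariety of $W=\bigoplus_jW_j$, where $W_j=\CC[X]_{\lambda_j}^*$. We make $W$ unitary with orthogonal summands. Put $X_r=\{|\mu|<r\}\subseteq X$. Symbols of automorphisms of $X_r$ are defined as before, by Theorem~\ref{ham}\,\textit{a)}. There are two obvious kinds of automorphisms.

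First, let $h$ be a smooth invariant function on $X_r$. We regard it also as a function on the momentum image, where it is smooth in the interior. Its Hamiltonian vector field is tangent to the compact fibers of $\mu$. On $\mu^{-1}(C^0)$ it is the infinitesimal action of $\nabla h$, because $dh=\la\nabla h,d\mu\ra$ there. So its flow at time $t$ is an automorphism with symbol $\e(t\nabla h)$.

Secondly, let
\[
A^\Sigma=\{a\in A\mid\sigma(a)=1\text{ for all }\sigma\in\Sigma\}.
\]
For $a\in A^\Sigma$ let $\psi_a$ be the $G$-automorphism of $X$ with $f\circ\psi_a=\lambda(a)^{-1}f$ for $f\in\CC[X]_\lambda$. It is induced by the unitary scalars $\lambda_j(a)^{-1}$ on the $W_j$. Hence it preserves $\omega$ and $\mu$.

\begin{lemma}\label{symbol}
The symbol of $\psi_a$ is the constant $a$.
\end{lemma}

\begin{proof}
Let $\lambda\in C^0\cap\Lambda$ and $t>0$. The function $|f_\lambda(p)|^2e^{-|p|^2/t}$ has a positive maximum at some $p\in X$. Differentiating along the Borel subalgebra $\mathfrak b$, which is complex, gives $(\xi p,p)=-t\,d\lambda(\xi)$ for all $\xi\in\mathfrak b$. This means $\mu(p)=t\lambda$.

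For $\nu\in\Lambda_X^+$ and large $k$ we have $k\lambda-\nu\in\Lambda_X^+$. So $f_\nu$ divides $f_\lambda^k$, and $f_\nu(p)\ne0$. Write $\psi_a(p)=sp$ with $s\in S$. Applying $f_\nu$ yields $\nu(a)=\nu(s)$ for all $\nu$. Thus the symbol has the value $a$ at the points $t\lambda$, and these are dense in $C^0$.
\end{proof}

Near $\mu^{-1}(0)$ there are no further automorphisms:

\begin{lemma}\label{scale}
Let $r>0$ be small and let $\varphi$ be an automorphism of $X_r$. Then $s_\varphi=a\cdot\e(\nabla h)$ with $a\in A^\Sigma$ and $h$ a smooth invariant function on $X_r$. If $s_\varphi$ is constant, then it lies in $A^\Sigma$.
\end{lemma}

\begin{proof}
The fiber $O=\mu^{-1}(0)$ is an orbit $Lp$. Let $H=L_p$ and let $V=(T_pO)^\omega/T_pO$ be the symplectic slice, with its quadratic moment map $\mu_V$. By the local normal form \cite{GS}, a neighborhood of $O$ is isomorphic to a neighborhood of the zero section in
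\[
Y=L\times^H(\fh^\perp\oplus V),\qquad\mu[l,\xi,v]=\Ad(l)(\xi+\mu_V(v)),
\]
the symplectic reduction of $T^*L\times V$ by $H$. Since $\mu^{-1}(0)=O$, the map $\mu_V$ vanishes only at $0$. Hence the sets $Y_r=\{|\mu|<r\}$, like the $X_r$, form a neighborhood basis of $O$, and we may identify $X_r$ with $Y_r$.

\emph{Step 1. After composing $\varphi$ with some $\psi_a$, we may assume that it fixes $p$ and induces the identity on $V$.}

By Kempf--Ness \cite{KN}, the orbit $Gp$ is closed with stabilizer $H_\CC$. The slice $V$ is canonically the complex normal space of $Gp$ at $p$, and it is a unitary $H$-module. As $\CC[X]^G=\CC$, Luna's slice theorem gives $X\cong G\times^{H_\CC}V$ (see \cite[Cor.~2.2]{KVS}). We choose this isomorphism such that $p=[1,0]$ and such that it induces the identity on the normal space $V$.

We have $\varphi(p)=np$ with $n\in N_L(H)$. The map $n^{-1}\varphi$ induces a symplectic map $\beta:V\to V$ with $\beta k=(n^{-1}kn)\beta$ for $k\in H$. Let $\beta^*$ be its real adjoint. Then $\beta^*\beta$ is symplectic, positive definite and commutes with $H$, so it preserves $\mu_V$. An eigenvector $v$ with eigenvalue $c$ gives $c^2\mu_V(v)=\mu_V(v)\ne0$, whence $c=1$. Thus $\beta$ is orthogonal and symplectic, hence unitary.

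Therefore $\psi[g,v]=[gn,\beta v]$ is a $G$-automorphism of $X$. It preserves the compact, Zariski dense set $\{[l,v]\mid l\in L,\ |v|\le1\}$, so its eigenvalues on $\CC[X]$ have modulus $1$. Hence $\psi=\psi_a$ with $a\in A^\Sigma$, and $\psi_a^{-1}\varphi$ is as required. By Lemma~\ref{symbol}, the symbol has changed only by the constant $a^{-1}$.

\emph{Step 2. Rescaling.} The equivariant maps $\delta_t[l,\xi,v]=[l,t^2\xi,tv]$ multiply both $\omega$ and $\mu$ by $t^2$. So for $0<t\le1$,
\[
\varphi_t=\delta_t^{-1}\circ\varphi\circ\delta_t
\]
is an automorphism of $Y_r$, with symbol $y\mapsto s_\varphi(t^2y)$. We claim that this family extends smoothly to $t=0$ with $\varphi_0=\mathrm{id}$.

Trivialize $L\times^H\fh^\perp$ and $L\times^HV$ locally over $O$, and write $\varphi(o,\xi,v)=(o',\xi',v')$. By Step~1 and equivariance, $\varphi$ fixes $O$ pointwise. Along $O$, its derivative preserves $(TO)^\omega=TO\oplus V$ and is the identity on $V$ modulo $TO$. Hence
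\[
\xi'(o,t^2\xi,tv)=O(t^2),\qquad v'(o,t^2\xi,tv)=tv+O(t^2).
\]
By Taylor's formula, $\varphi_t$ extends smoothly to $t=0$, and $\varphi_0(o,\xi,v)=(o,\xi'',v)$ for some $\xi''$. Since $\varphi_0$ preserves $\mu$, we get $\xi''=\xi$. This proves the claim. In particular, if $s_\varphi$ is constant, then all $\varphi_t$ have the same symbol, which must be $1$. This proves the last assertion of the lemma.

Let $\zeta_t$ be the vector field generating the isotopy $\varphi_t$. It preserves $\omega$ and $\mu$. So the $1$-form $\iota(\zeta_t)\omega$ is closed and vanishes along all orbits, in particular along $O$. As $Y_r$ deformation retracts onto $O$, it equals $dh_t$ for a unique function $h_t$ vanishing on $O$. This function is invariant and depends smoothly on $t$. On $\mu^{-1}(C^0)$, the field $\zeta_t$ is the infinitesimal action of $\nabla h_t$. Integrating from $0$ to $1$ gives $s_\varphi=\e(\nabla h)$ with $h=\int_0^1h_t\,dt$.
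\end{proof}

We return to a spherical pair $(\cP,\Lambda)$ and collect what we have learned.

\begin{proposition}\label{key}
There are linearly independent sets $\Sigma(x)\subseteq\Lambda$, $x\in\cP$, and a soft sheaf $\cH$ of continuous functions on $\cP$, smooth on $\cP^0$ and containing the constants, with the following properties. Put
\[
\Gamma_x=\{v\in\Va\mid\la\sigma,v\ra\in\ZZ\text{ for all }\sigma\in\Sigma(x)\}.
\]
\begin{enumerate}
\item We have $\la\sigma,y-x\ra\ge0$ for all $\sigma\in\Sigma(x)$ and $y\in\cP$. If $y$ is close to $x$, then $\Sigma(y)=\Sigma(x)\cap(y-x)^\perp$.
\item The stalk $\fL_x$ consists of the germs $\e(v+\nabla h)$ with $v\in\Gamma_x$ and $h\in\cH_x$.
\item For $v\in\Va$, the function $\la v,\cdot\ra$ lies in $\cH_x$ if and only if $v\perp\Sigma(x)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\Sigma(x)=\Sigma_{X(x)}$. Let $\cH$ be the sheaf of functions $h$ such that $h\circ m_+$ is smooth on the local models. It is well defined by Lemma~\ref{local}. It is soft, because invariant partitions of unity on open subsets of $K\tau$ yield partitions of unity in $\cH$.

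\textit{a)} The inequality holds since $y-x$ lies in the Weyl chamber $C_x\cA$. For $y$ close to $x$, the group $K(y)$ is the centralizer of $y-x$ in $K(x)$, and $C_y\cP=C_{y-x}(C_x\cP)$. By Losev's theorem, $X(y)$ is therefore the variety $Z$ which Lemma~\ref{loc} attaches to $X(x)$ and $y-x$.

The other two assertions can be checked on $X=X(x)$, by Proposition~\ref{cross}. Since $\e(\Gamma_x)=A^\Sigma$, part \textit{b)} follows from Lemmas \ref{symbol} and~\ref{scale}.

\textit{c)} If $\la v,\cdot\ra\in\cH_x$, then its flow has the constant symbols $\e(tv)$. By Lemma~\ref{scale} these lie in $A^\Sigma$ for all $t\in\RR$, so $v\perp\Sigma$. Conversely, let $v\perp\Sigma$. Then $\psi_{\e(tv)}$ is the flow of the smooth invariant function $h=\sum_j\la\lambda_j,v\ra|w_j|^2$. Comparing symbols gives $\nabla h=v$, so $\la v,\cdot\ra$ differs from $h$ by a constant.
\end{proof}

\begin{remark}
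Nothing else about $\fL$ will be used, and the proposition can also be read off from \cite[Thm.~9.2, (9.4)]{Kno11}. There one finds finite root systems $\Phi(x)\subseteq\Lambda$ whose simple roots $\Sigma(x)$ satisfy \textit{a)}. The sections of $\fL$ are the maps $s$, locally of the form $\e(\nabla f)$ with $f$ smooth up to the boundary, such that at each point $y$ the value $s(y)$ is killed by $\Phi(y)$ and the Taylor series of $s$ is equivariant for the Weyl group of $\Phi(y)$. Take for $\cH$ the soft sheaf of smooth functions with invariant Taylor series. Then \textit{c)} is clear. For \textit{b)}, write $s=\e(v+\nabla h)$ with $\nabla h(x)=0$. Then $v\in\Gamma_x$. For $y$ near $x$ and $\alpha\in\Phi(y)$, the number $\la\alpha,\nabla h(y)\ra$ is a small integer, hence zero. So the Taylor series of $\nabla h$ at $y$ is equivariant, and $h\in\cH_x$.
\end{remark}

\section{The vanishing of cohomology}\label{coh}

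For $\sigma\in\Lambda$ put $F_\sigma=\{x\in\cP\mid\sigma\in\Sigma(x)\}$.

\begin{lemma}\label{faces}
The sets $F_\sigma$ are convex and closed in $\cP$, and they form a locally finite family.
\end{lemma}

\begin{proof}
We use Proposition~\ref{key}\,\textit{a)}. Since $\Sigma(y)\subseteq\Sigma(x)$ for $y$ near $x$, the family is locally finite and its members are closed. Let $F$ be the convex set of points where $\la\sigma,\cdot\ra$ attains its minimum on $\cP$. Then $F_\sigma$ is contained in $F$ and is open in $F$. As $F$ is connected, $F_\sigma$ is empty or equal to $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{vanish}]
We introduce three sheaves on $\cP$. Let $\cE$ be the constant sheaf of affine functions with gradient in $\Lambda^\vee$. Let $\cZ=\bigoplus_\sigma\ZZ_{F_\sigma}$, so that $\cZ_x=\ZZ^{\Sigma(x)}$. Finally, let $\cF$ be the sheaf of \emph{generating functions}, whose germs at $x$ are the
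\[
f=h+\la v,\cdot\ra\quad\text{with }h\in\cH_x\text{ and }v\in\Gamma_x.
\]
This defines a sheaf because $\Gamma_x\subseteq\Gamma_y$ for $y$ near $x$.

By Proposition~\ref{key}\,\textit{b)}, the map $f\mapsto\e(\nabla f)$ is a surjection $\cF\to\fL$. A germ in its kernel has its gradient in $\Lambda^\vee$. It is affine, since $\cP^0$ is convex and dense in $\cP$. As $\Lambda^\vee\subseteq\Gamma_x$, we get an exact sequence
\begin{equation}\label{one}
0\to\cE\to\cF\to\fL\to0.
\end{equation}

By Proposition~\ref{key}\,\textit{c)}, the map $h+\la v,\cdot\ra\mapsto(\la\sigma,v\ra)_{\sigma\in\Sigma(x)}$ is well defined on $\cF_x$ and has kernel $\cH_x$. It is compatible with passing to nearby points. It is onto $\ZZ^{\Sigma(x)}$ because $\Sigma(x)$ is linearly independent. This yields a second exact sequence
\begin{equation}\label{two}
0\to\cH\to\cF\to\cZ\to0.
\end{equation}

Constant sheaves on convex sets have no higher cohomology. This applies to $\cE$. By Lemma~\ref{faces} it also applies to $\cZ$, since $H^i(\cP,\cZ)=\prod_\sigma H^i(F_\sigma,\ZZ)$. The sheaf $\cH$ is soft, hence acyclic. So $\cF$ is acyclic by \eqref{two}, and then $\fL$ is acyclic by \eqref{one}.
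\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{remark}
Replace $\cA$ by a Weyl chamber and Proposition~\ref{cross} by the symplectic cross-section theorem. Then the same arguments give the classification of convex multiplicity free Hamiltonian manifolds from \cite{Kno11}, and in particular Delzant's conjecture.
\end{remark}

\section{An example}

Let $K=SU(2)$ with positive root $\alpha$, let $\tau=\mathrm{id}$, and take $(\cP,\Lambda)=(\cA,\ZZ\alpha)$. At both ends of the interval $\cA$, the local model is the quadric $SL(2,\CC)/\CC^*$. Hence $\Sigma(x)$ is $\{2\alpha\}$ at one end, $\{-2\alpha\}$ at the other, and empty in between. The two weights are linearly dependent, so linear functions do not account for all of $H^0(\cP,\cZ)=\ZZ^2$. Relations of this kind are typical of affine root systems. They play no role above, because \eqref{two} only requires surjectivity on stalks.

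\begin{thebibliography}{Kno24}

\bibitem[ACF18]{ACF} R. Avdeev, S. Cupit-Foutou, \emph{New and old results on spherical varieties via moduli theory}, Adv. Math. 328 (2018), 1299--1352.

\bibitem[AMM98]{AMM} A. Alekseev, A. Malkin, E. Meinrenken, \emph{Lie group valued moment maps}, J. Differential Geom. 48 (1998), 445--495.

\bibitem[Bri87]{Bri} M. Brion, \emph{Sur l'image de l'application moment}, Lecture Notes in Math. 1296, Springer, 1987, 177--192.

\bibitem[GS84]{GS} V. Guillemin, S. Sternberg, \emph{A normal form for the moment map}, Differential geometric methods in mathematical physics, Reidel, 1984, 161--175.

\bibitem[KN79]{KN} G. Kempf, L. Ness, \emph{The length of vectors in representation spaces}, Lecture Notes in Math. 732, Springer, 1979, 233--243.

\bibitem[Kno94]{Kno94} F. Knop, \emph{The asymptotic behavior of invariant collective motion}, Invent. Math. 116 (1994), 309--328.

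\bibitem[Kno96]{Kno96} F. Knop, \emph{Automorphisms, root systems, and compactifications of homogeneous varieties}, J. Amer. Math. Soc. 9 (1996), 153--174.

\bibitem[Kno11]{Kno11} F. Knop, \emph{Automorphisms of multiplicity free Hamiltonian manifolds}, J. Amer. Math. Soc. 24 (2011), 567--601.

\bibitem[Kno16]{Kno16} F. Knop, \emph{Multiplicity free quasi-Hamiltonian manifolds}, arXiv:1612.03843.

\bibitem[Kno24]{Kno24} F. Knop, \emph{Classification of multiplicity free quasi-Hamiltonian manifolds}, Pure Appl. Math. Q. 20 (2024), 471--523.

\bibitem[KVS06]{KVS} F. Knop, B. Van Steirteghem, \emph{Classification of smooth affine spherical varieties}, Transform. Groups 11 (2006), 495--516.

\bibitem[LT97]{LT} E. Lerman, S. Tolman, \emph{Hamiltonian torus actions on symplectic orbifolds and toric varieties}, Trans. Amer. Math. Soc. 349 (1997), 4201--4230.

\bibitem[Los09]{Los} I. Losev, \emph{Proof of the Knop conjecture}, Ann. Inst. Fourier 59 (2009), 1105--1134.

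\bibitem[Mei17]{Mei17} E. Meinrenken, \emph{Convexity for twisted conjugation}, Math. Res. Lett. 24 (2017), 1797--1818.

\bibitem[Mei21]{Mei21} E. Meinrenken, \emph{Euler-like vector fields, normal forms, and isotropic embeddings}, Indag. Math. 32 (2021), 224--245.

\bibitem[MW04]{MW} S. Mohrdieck, R. Wendt, \emph{Integral conjugacy classes of compact Lie groups}, Manuscripta Math. 113 (2004), 531--547.

\bibitem[Sja98]{Sja} R. Sjamaar, \emph{Convexity properties of the moment mapping re-examined}, Adv. Math. 138 (1998), 46--91.

\end{thebibliography}

\end{document}
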